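\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\lm}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
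\DeclareMathOperator{\gl}{gl.dim}

\begin{document}

\begin{center}
  \LARGE \textbf{Maximal Orders of Every Global Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A maximal order over a discrete valuation ring is hereditary. Over a two-dimensional regular local ring the global dimension can be infinite, and the work of Ramras and Artin leaves open whether it must equal two whenever it is finite. We show that it need not, and that every value $d \geq 2$ occurs over $k[[u,v]]$. All values $d \geq 3$ occur in matrix algebras over a single division algebra, ramified on a tacnode. More generally, maximal orders in these matrix algebras reproduce the projective dimensions, shifted by two, and the singularity category of an arbitrary finite dimensional algebra. The orders are endomorphism rings of modules over a non-commutative cyclic cover.
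\end{abstract}

The letter $k$ always stands for an algebraically closed field of characteristic zero. Modules are finitely generated.

\section{Introduction}  \label{sintro}

Maximal orders are the non-commutative counterparts of normal domains. In dimension one they are as regular as one could wish, for Auslander and Goldman showed in [AG1] that a maximal order over a discrete valuation ring is hereditary. In dimension two, a maximal order can be singular even though its centre is regular. This paper determines which global dimensions such an order can have.

Let us recall what is known. Suppose $R$ is a regular local ring of dimension two and $\Gamma$ is a maximal $R$-order in a central simple algebra over the fraction field of $R$. If this algebra is unramified, then $\Gamma$ is Azumaya [AG2], so $\gl \Gamma = 2$. The ramified case was taken up by Ramras [R69], and here the global dimension is frequently infinite. Ramras proved that if it is finite, then it equals two in each of two situations: when $\Gamma/\rad \Gamma$ is simple [R69], and when $\Gamma$ is an order in a quaternion algebra [R73]. In the second situation, the finitistic dimension is always two. Over $k[[u,v]]$, the maximal orders of global dimension two were later classified by Artin [A86] (see also [RV]).

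These results leave the following question.

\vspace{2mm}
\noindent
\textbf{Question.} If $\gl \Gamma$ is finite, must it be two? If not, which values occur?
\vspace{2mm}

\noindent
Regularity of the centre is the point here. Wemyss's reconstruction algebras [W] provide maximal orders of global dimension three, but they owe this to a singular, non-Gorenstein centre. With a regular centre, we know of no earlier example having finite global dimension other than two.

We answer both parts of the question. From now on $R = k[[u,v]]$ and $K$ is its fraction field. Given an integer $e \geq 2$ and a primitive $e$-th root of unity $\z$, let $D_e$ be the $K$-algebra with generators $t,z$ and relations
\[  t^e = u, \qquad z^e = \frac{v+u^2}{v}, \qquad tz = \z zt .\]
It is a division algebra of degree $e$, ramified on the tacnode $v(v+u^2)=0$.

\begin{thm}  \label{tmain}
For every $e \geq 3$, the algebra $M_e(D_e)$ contains a maximal $R$-order of global dimension three. If $e \geq 24$, then the global dimensions of the maximal $R$-orders in the algebras $M_n(D_e)$, $n \geq 1$, are precisely $3,4,5,\ldots$ and $\infty$.
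\end{thm}

Since $R$ itself has global dimension two, every $d \geq 2$ occurs. The theorem also shows that a Brauer class may have maximal orders of finite global dimension while having none of global dimension two, so that it is missed by Artin's classification. We have not tried to optimise the number 24.

The large values are supplied by the next result. Recall that the {\em singularity category} of a noetherian ring is the quotient of its bounded derived category of modules by the perfect complexes.

\begin{thm}  \label{tuniversal}
Fix $e \geq 24$. Every non-zero finite dimensional $k$-algebra is Morita equivalent to a quotient $B$ of a maximal $R$-order $\Gamma$ in some $M_n(D_e)$ with the following properties.
\begin{enumerate}
\item $\pd_{\Gamma} Y = \pd_B Y + 2$ for every non-zero right $B$-module $Y$.
\item $\gl \Gamma = \gl B + 2$, provided $2 \leq \gl B \leq \infty$.
\item $\Gamma$ and $B$ have equivalent singularity categories.
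\end{enumerate}
\end{thm}

In contrast with the quaternion case, the finitistic dimensions of these orders are therefore unbounded. If one grants the complex algebra of infinite little finitistic dimension announced in the preprint [O], then part~1 also gives a maximal $\mathbb{C}[[u,v]]$-order with that property. Nothing else in this paper depends on [O].

The proof has two stages. We first produce an order $\Lambda$ of global dimension three from a sum of line bundles on a weighted projective line. The orders we use are twisted homogeneous coordinate rings in the manner of [AV], and we check maximality by viewing them as non-commutative cyclic covers [C05]. Two earlier constructions are close to this one. Iyama and Wemyss [IW] obtain reconstruction algebras from line bundles on weighted projective lines, with no twist by an automorphism. Chan [C10] obtains the global dimension two canonical orders of type $L_n$ from sums of rank one modules over a cyclic cover, and type $L_1$ is our case $e=2$.

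In the second stage, we add a bundle whose endomorphism ring, modulo the maps factoring through the line bundles, is $B$. Here we use Brenner's realisation of algebras by five subspaces of a vector space [B]. Controlling global dimension by such a quotient is a device used in [DIITWY], and the homological argument is of the kind familiar from stratifying ideals [CPS] and homological epimorphisms [Ch].

Section~\ref{sline} fixes notation for the weighted projective line, and section~\ref{sorders} attaches a maximal order to each vector bundle on it. The order $\Lambda$ is treated in section~\ref{sthree} and the extra bundle in section~\ref{ssubspaces}. Both theorems are proved in section~\ref{sgldim}.

\section{A weighted projective line}  \label{sline}

In this section, we collect the facts about line bundles that we shall need. The general theory may be found in [GL].

Let $z$ be a coordinate on $\PP^1$ and let $p_j$ be the point $z = \z^j$, where $j$ is read modulo $e$. Let $\X$ be the weighted projective line with weight two at each of $p_1,\ldots,p_e$. We regard it as an orbifold curve, on which $x_j := \frac{1}{2}p_j$ is a Cartier divisor.

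The group $\Pic \X$ is generated by the $x_j$, subject to the relations $2x_1 = \ldots = 2x_e$. We call this common class $c$ and give it degree one. Any $x \in \Pic \X$ has a unique expression
\[ x = \sum_{j \in J} x_j + mc, \qquad J \subseteq \Z/e\Z,\ m \in \Z ,\]
and then
\begin{equation} \label{ecoh}
H^i(\X,\calo(x)) \simeq H^i(\PP^1,\calo(m)) .
\end{equation}
Thus $x$ is effective if and only if $m \geq 0$. There is a non-zero map $\calo(x) \lm \calo(y)$ exactly when $y-x$ is effective, and any such map is injective.

The commutative ring $\bigoplus_{x \in \Pic \X} H^0(\calo(x))$ is generated by the canonical sections $X_j$ of $\calo(x_j)$. No two of these have a common zero, and their squares span the two-dimensional space $H^0(\calo(c))$. Finally, $\Ext^2$ vanishes on coherent sheaves, and subsheaves of vector bundles are vector bundles.

The rotation $z \mapsto \z z$ defines an automorphism $\rho$ of $\X$ of order $e$ which takes $p_j$ to $p_{j+1}$. Consider the autoequivalence
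\[ \s E := \rho_* E \otimes \calo(x_1) .\]
Define divisors $s_n$ for $n \in \Z$ by $s_0 = 0$ and $s_n - s_{n-1} = x_n$. Then
\[ \s^n E = \rho^n_* E \otimes \calo(s_n) .\]
In particular, $\s^e$ is the twist by $h := x_1 + \ldots + x_e$.

Our basic bundle is
\[ M := \bigoplus_{j \in \Z/e\Z} \calo(x_j) .\]
We let $\calm_i$ denote the set of line bundles $\calo(s_i + x_j)$, $j \in \Z/e\Z$. These are the summands of $\s^i M$. Note that
\[ \calo(s_i) \in \calm_{i-1}, \qquad \calo(s_i + c) \in \calm_{i+1} .\]

\begin{lemma}  \label{lvanish}
Let $L \in \calm_i$.
\begin{enumerate}
\item If $L' \in \calm_{i'}$ with $i' \leq i$ and $L' \neq L$, then $\Hom(L,L') = 0$.
\item If $x - s_i$ is effective, then $\Ext^1(L,\calo(x)) = 0$ and $\Ext^1(\calo(s_i+c),\calo(x)) = 0$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} The members of $\calm_i$ are pairwise non-isomorphic and all have degree $(i+1)/2$, which gives part~1. Since $-x_j = x_j - c$, both groups in part~2 have the form $H^1(\calo(y-c))$ with $y$ effective. They vanish by (\ref{ecoh}).
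\vspace{2mm}

\section{Cyclic covers and maximal orders}  \label{sorders}

We now show that every vector bundle on $\X$ gives rise to a maximal $R$-order.

For a non-zero vector bundle $E$, define the graded algebra
\[ A(E) := \bigoplus_{n \in \Z} \Hom(E,\s^n E) ,\]
where $g \cdot f := \s^m(g) \circ f$ for $f$ of degree $m$. When $E = \calo$, we may view sections as rational functions and write
\[ A(\calo) = \bigoplus_{n} t^n H^0(\calo(s_n)) \]
inside the skew Laurent ring generated by $k(z)$ and $t^{\pm 1}$ with $tz = \z zt$. Its $e$-th Veronese subring is the commutative ring
\[ S := \bigoplus_{m \geq 0} u^m H^0(\calo(mh)), \qquad u := t^e .\]

The divisor $h$ is ample and the stabilisers of $\X$ act faithfully on $\calo(h)$. Hence, as in [P], $S$ is a finitely generated normal domain of dimension two, and the complement $Y^{\circ}$ of the vertex in $Y := \spec S$ is the $\mathbb{G}_m$-torsor $\pi: Y^{\circ} \lm \X$ associated to $\calo(h)$. The group $G := \langle \rho \rangle$ acts on $Y$, fixing the function $u$. Put
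\[ v := \frac{u^2}{z^e - 1} \in S, \qquad \mbox{so that} \qquad z^e = \frac{v+u^2}{v} .\]

\begin{lemma}  \label{lcover}
The invariant ring $S^G$ is the polynomial ring $k[u,v]$. The cover $Y \lm \spec k[u,v]$ is \'etale away from $v(v+u^2) = 0$.
\end{lemma}
\textbf{Proof.} The space $H^0(\calo(mh))$ consists of the rational functions with poles of order at most $m/2$ at the $p_j$ and no other poles. The invariant ones have as a basis the $(z^e-1)^{-i}$ with $0 \leq i \leq m/2$. Since $u^m(z^e-1)^{-i} = u^{m-2i}v^i$, the first assertion follows.

On $Y^{\circ}$, the functions $v$ and $v+u^2$ vanish exactly on the fibres over $z = \infty$ and $z=0$ respectively. As $G$ acts freely on $\PP^1 - \{0,\infty\}$, it acts freely on the rest of $Y^{\circ}$.
\vspace{2mm}

The invariant sections $u,v$ define natural transformations $\mathrm{id} \lm \s^e$ and $\mathrm{id} \lm \s^{2e}$ which commute with $\s$. So $k[u,v]$ is central in $A(E)$, and we may set
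\[ \Ah(E) := R \otimes_{k[u,v]} A(E) .\]

\begin{prop}  \label{pmaximal}
The algebra $D_e$ is a division algebra. If $E$ has rank $r$, then $\Ah(E)$ is a maximal $R$-order in $M_r(D_e)$.
\end{prop}
\textbf{Proof.} By [AG1, theorem~1.5], an order over a noetherian normal domain is maximal if and only if it is a reflexive module and is maximal at each height one prime.

Grouping degrees modulo $e$ gives
\[ A(E) = \bigoplus_{i=0}^{e-1} H^0(Y^{\circ}, \pi^*(E^{\vee} \otimes \s^i E)) .\]
Each summand is the module of sections of a vector bundle on $Y^{\circ}$, so it is a finitely generated reflexive $S$-module. Hence $A(E)$ is finitely generated and reflexive over $k[u,v]$, and the same is true of $\Ah(E)$ over $R$.

Let $\q$ be a height one prime of $R$ and let $\p := \q \cap k[u,v]$. Then $\p \neq (u,v)$, so the semilocal scheme $\spec S_{\p}$ lies in $Y^{\circ}$, and $\pi^*E$ is free on it. A trivialisation and its inverse are elements of $A(E \oplus \calo^r)_{\p}$, and they induce an isomorphism $A(E)_{\p} \simeq M_r(A(\calo)_{\p})$. We may therefore assume that $E = \calo$.

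Let $\tau$ be a generator of $\pi^*\calo(s_1)$ over $S_{\p}$, regarded as an element of $A(\calo)_{\p}$. Then $\tau^i$ generates $\pi^*\calo(s_i)$. In particular, $\tau^e$ is a unit of $S_{\p}$, and it is $G$-invariant because it commutes with $\tau$. Thus
\[ A(\calo)_{\p} = S_{\p} \oplus \tau S_{\p} \oplus \ldots \oplus \tau^{e-1} S_{\p} \]
is a cyclic crossed product, which becomes $D_e$ on extending scalars to $K$. If $v(v+u^2) \notin \q$, then it is Azumaya by lemma~\ref{lcover}, so $\Ah(\calo)_{\q}$ is maximal.

There remain the primes $\q = (v+u^2)$ and $\q = (v)$, for which we put $\varpi = z$ and $\varpi = z^{-1}$ respectively. In both cases $u$ is a unit at $\p$, so we may take $\tau = t$. Also, $\varpi^e$ is a uniformiser for both $k[u,v]_{\p}$ and $R_{\q}$, so $S_{\p} = k[u,v]_{\p}[\varpi]$. Now $\varpi$ is a regular normal element in the radical of $\Ah(\calo)_{\q}$, and
\[ \Ah(\calo)_{\q}/(\varpi) \simeq k((u))[t]/(t^e - u) \]
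is a field. Hence $\Ah(\calo)_{\q}$ is a non-commutative discrete valuation ring. It is thus a maximal order and a domain, which also shows that $D_e$ is a division algebra.
\vspace{2mm}

For another bundle $F$, we define
\[ P(F) := R \otimes_{k[u,v]} \bigoplus_n \Hom(E,\s^n F), \qquad
   Q(F) := R \otimes_{k[u,v]} \bigoplus_n \Hom(F,\s^n E) .\]
These are respectively right and left $\Ah(E)$-modules. Both functors are left exact, and replacing $F$ by $\s F$ does not change their values up to isomorphism. In particular, $P(F)$ and $Q(F)$ are projective if $F$ is a summand of some $\s^i E$. Since $R$ is flat over $k[u,v]$, exactness of $P$ on a complex can be tested with the functors $\Hom(\s^i E,-)$, and similarly for $Q$.

If $A(E)$ vanishes in negative degrees, then $\Ah(E) = \prod_{n \geq 0} A(E)_n$, and the elements of positive degree lie in the radical.

We also recall two standard facts about module-finite $R$-algebras. The global dimension is the largest projective dimension of a simple right module. The projective dimension of a non-zero right module $X$ is the supremum of those $i$ for which $\Tor_i(X,T) \neq 0$ for some simple left module $T$.

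\section{An order of global dimension three}  \label{sthree}

In this section, we take $E = M$ and resolve the simple modules of
\[ \Lambda := \Ah(M) .\]
By proposition~\ref{pmaximal}, this is a maximal order in $M_e(D_e)$.

Lemma~\ref{lvanish} shows that $A(M)$ vanishes in negative degrees and is $k^e$ in degree zero. So for any fixed $i$, the indecomposable projective right $\Lambda$-modules are the $P(L)$ with $L \in \calm_i$. Moreover, a map from a member of $\calm_i$ to a member of $\calm_{i+1}$ induces a radical map of projectives.

\begin{thm}  \label{tthree}
The global dimension of $\Lambda$ is two if $e=2$, and is three if $e \geq 3$.
\end{thm}
\textbf{Proof.} We resolve the top of $P(L)$ for each $L = \calo(x_1 + x_j) \in \calm_1$.

Suppose first that $j \neq 1$. The Koszul complex on $X_1,X_j$ is an exact sequence
\[ 0 \lm \calo \lm \calo(x_1) \oplus \calo(x_j) \lm L \lm 0 \]
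whose terms come from $\calm_{-1},\calm_0,\calm_1$ respectively. Apply $\Hom(L',-)$ with $L' \in \calm_i$, and use lemma~\ref{lvanish}. If $i \leq 0$, the result is exact because $\Ext^1(L',\calo) = 0$. If $i \geq 1$, the only non-zero space which occurs is $\Hom(L,L) = k$. Hence $P$ turns the sequence into a minimal resolution of the top of $P(L)$, of length two.

Suppose now that $j=1$, so $L = \calo(c)$. Let
\[ U := \{ \lambda \in k^{\Z/e\Z} \ | \ \sum_l \lambda_l X_l^2 = 0 \} ,\]
which has dimension $e-2$. Consider the sequence
\begin{equation}  \label{efour}
0 \to U \otimes \calo(-x_0) \xrightarrow{d_3} (U \otimes \calo) \oplus \bigoplus_{l \neq 0} \calo(x_l - x_0)
 \xrightarrow{d_2} \bigoplus_l \calo(x_l) \xrightarrow{d_1} \calo(c) \to 0
\end{equation}
with the following maps.
\begin{itemize}
\item $d_1$ sends $(f_l)_l$ to $\sum_l X_l f_l$.
\item $d_2$ sends $\lambda \otimes f$ to $(\lambda_l X_l f)_l$. It sends a section $g$ of $\calo(x_l - x_0)$ to the vector with $X_0 g$ in position $l$, with $-X_l g$ in position $0$, and with zeros elsewhere. This makes sense as $2x_l - x_0 = x_0$ in $\Pic \X$.
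\item $d_3$ sends $\lambda \otimes g$ to $(\lambda \otimes X_0 g, (-\lambda_l X_l g)_{l \neq 0})$.
\end{itemize}
The equation defining $U$ shows that (\ref{efour}) is a complex.

The terms have ranks $e-2,\ 2e-3,\ e,\ 1$. To prove exactness, it thus suffices to show that on every fibre, the maps $d_3,d_2,d_1$ have ranks at least $e-2,\ e-1,\ 1$. This is clear for $d_1$. At a point where $X_0 \neq 0$, the first component of $d_3$ is injective, and so is the restriction of $d_2$ to $\bigoplus_{l \neq 0} \calo(x_l - x_0)$. At $p_0$, we have $X_l \neq 0$ for all $l \neq 0$. Now $\lambda \in U$ is determined by the $\lambda_l$ with $l \neq 0$. So $d_3$ is injective on this fibre, and $d_2$ embeds $U$ in the positions $l \neq 0$. The remaining summands map onto position $0$, so $d_2$ has rank at least $e-1$.

The terms of (\ref{efour}) come from $\calm_{-2},\calm_{-1},\calm_0,\calm_1$ respectively. Apply $\Hom(L',-)$ with $L' \in \calm_i$.

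If $i \leq -1$, then $x - s_i$ is effective for every line bundle $\calo(x)$ in (\ref{efour}), since $s_{-1} = -x_0$. So $\Ext^1(L',-)$ vanishes on all the terms and the result is exact.

If $i=0$, say $L' = \calo(x_l)$, then the two terms on the left contribute nothing. What remains is the isomorphism $k \lm \Hom(\calo(x_l),\calo(c)) = kX_l$.

If $i \geq 1$, then again only $\Hom(L,L)$ survives.

Hence $P$ turns (\ref{efour}) into a minimal resolution of the top of $P(L)$. Its length is three if $U \neq 0$ and two otherwise.
\vspace{2mm}

\section{Bundles from subspace configurations}  \label{ssubspaces}

In this section, we encode a finite dimensional algebra $B$ in a vector bundle $N$. We assume from here on that $e \geq 24$.

Up to Morita equivalence, we may assume that $B$ is generated by two elements. Indeed, suppose $B$ is generated by $a_1,\ldots,a_m$. Then $M_m(B)$ is generated by the diagonal matrix with entries $1,\ldots,m$, together with the tridiagonal matrix which has $a_1,\ldots,a_m$ on the diagonal and ones on either side of it. The first matrix generates the diagonal idempotents, and these cut the second into its individual entries.

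So let $b_1,b_2$ generate $B$. Consider the $B$-bimodule $I := \Hom_k(B,k)$ and put $V := I \oplus I$. We define subspaces $V_1,\ldots,V_{13}$ of $V$ by
\begin{gather*}
V_2 = I \oplus 0, \qquad V_4 = 0 \oplus I, \qquad V_6 = \{(f,f) \ |\ f \in I\}, \\
V_8 = \{(f,fb_1)\ |\ f \in I\}, \qquad V_{10} = \{(f,fb_2)\ |\ f \in I\}, \\
V_1 = V_3 = V_5 = V_7 = V_9 = V_{11} = 0, \qquad V_{12} = V_{13} = V .
\end{gather*}

A linear endomorphism of $V$ preserves $V_2,V_4,V_6$ exactly when it has the form $\phi \oplus \phi$. It then preserves $V_8$ and $V_{10}$ exactly when $\phi$ is right $B$-linear, that is, when $\phi$ is left multiplication by an element of $B$. So the endomorphism algebra of the configuration is $B$, as in [B]. Note also that, as left $B$-modules, all the $V_j$ and $V/V_j$ are direct sums of copies of $I$. The trivial subspaces have been inserted to rule out unwanted maps between $\s$-translates of the following bundle.

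We define
\[ N := \sum_{j=1}^{13} V_j \otimes \calo(x_j) \ \subseteq \ V \otimes \calo(s_{13}) .\]
For $1 \leq j \leq 13$, it agrees with $V \otimes \calo + V_j \otimes \calo(x_j)$ near $p_j$. Away from these points it is $V \otimes \calo$. There are inclusions of bundles of equal rank
\begin{equation}  \label{esandwich}
V \otimes \calo \ \subseteq \ V \otimes \calo(x_{12} + x_{13}) \ \subseteq \ N \ \subseteq \ V \otimes \calo(y) ,
\end{equation}
where $y := x_2 + x_4 + x_6 + x_8 + x_{10} + x_{12} + x_{13}$.

\begin{lemma}  \label{lsequences}
There are exact sequences, compatible with the left action of $B$,
\begin{equation}  \label{eright}
0 \lm \bigoplus_{j=1}^{12} V_j \otimes \calo \lm \bigoplus_{j=1}^{13} V_j \otimes \calo(x_j) \lm N \lm 0
\end{equation}
and
\begin{multline}  \label{eleft}
0 \lm N \lm (V \otimes \calo(s_{13})) \oplus \bigoplus_{j=1}^{12} (V/V_j) \otimes \calo(s_{12} + x_j) \\
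 \lm \bigoplus_{j=1}^{12} (V/V_j) \otimes \calo(s_{12} + c) \lm 0 .
\end{multline}
\end{lemma}
\textbf{Proof.} In (\ref{eright}), the second map is the sum of the inclusions. The first sends a section $a$ of $V_j \otimes \calo$ to the vector with $X_j a$ in position $j$ and $-X_{13}a$ in position 13. At most one $X_l$ vanishes at any point, so the first map is injective on fibres. Its cokernel is thus a vector bundle of rank $\dim V$. This cokernel surjects onto $N$, so it is isomorphic to $N$.

In (\ref{eleft}), the second map sends $(a,(a_j)_j)$ to $(X_{13}\bar{a}_j - X_j a_j)_j$, where $\bar{a}_j$ is the class of $a$ modulo $V_j$. It is surjective on fibres, again because at most one $X_l$ vanishes at any point. Projection to $V \otimes \calo(s_{13})$ identifies its kernel with the sheaf of those $a$ such that $\bar{a}_j$ is divisible by $X_j$ for $1 \leq j \leq 12$. By the local description above, this sheaf is $N$.
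\vspace{2mm}

The two terms of (\ref{eright}) other than $N$ come from $\calm_{-1}$ and $\calm_0$. Those of (\ref{eleft}) come from $\calm_{12}$ and $\calm_{13}$.

Below, we repeatedly use the fact that a map of vector bundles is zero if it vanishes on a subsheaf of full rank.

\begin{lemma}  \label{lapprox}
Let $L \in \calm_i$.
\begin{enumerate}
\item $\Hom(L,N) = 0$ if $i \geq 1$, and $\Hom(N,L) = 0$ if $i \leq 11$.
\item For every $i$, the functor $\Hom(L,-)$ is exact on (\ref{eright}), and the functor $\Hom(-,L)$ is exact on (\ref{eleft}).
\end{enumerate}
\end{lemma}
\textbf{Proof.} If $i \geq 1$, then $L$ contains $\calo(x_1)$. Since $y - x_1$ is not effective, (\ref{esandwich}) gives $\Hom(L,N) = 0$. If $i \leq 11$, then $L$ embeds in $\calo(s_{11}+c)$. Since
\[ s_{11} + c - x_{12} - x_{13} = s_{13} - c \]
is not effective, (\ref{esandwich}) gives $\Hom(N,L) = 0$.

In part~2, only surjectivity is at issue. By part~1, we may assume $i \leq 0$ for (\ref{eright}) and $i \geq 12$ for (\ref{eleft}). In these ranges, lemma~\ref{lvanish} gives $\Ext^1(L,\calo) = 0$ and $\Ext^1(\calo(s_{12}+c),L) = 0$ respectively.
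\vspace{2mm}

\begin{lemma}  \label{lend}
\begin{enumerate}
\item $\End N = B$, and no non-zero endomorphism of $N$ factors through a direct sum of bundles $\s^i M$.
\item $\Hom(N,\s^m N) = 0$ if $m<0$ or $1 \leq m \leq 11$.
\item If $m \geq 12$, then every map $N \lm \s^m N$ factors through a direct sum of copies of $\s^m M$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Since $H^0(\calo(y)) = k$, any endomorphism of $N$ is induced by a linear endomorphism of $V$. The latter preserves $N$ exactly when it preserves each $V_j$, so $\End N = B$. By lemma~\ref{lapprox}, for each $i$, at least one of $\Hom(N,\s^i M)$ and $\Hom(\s^i M,N)$ is zero. This proves part~1.

If $m<0$, then $\s^{-m}N$ contains $V \otimes \calo(s_{-m})$ and hence $V \otimes \calo(x_1)$. As $y - x_1$ is not effective, $\Hom(\s^{-m}N,N) = 0$.

Suppose next that $1 \leq m \leq 11$. Then $\s^m N$ is contained in $V \otimes \calo(\sum_{j \in J} x_j)$, where
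\[ J = \{1,\ldots,m\} \cup \{m+2,m+4,\ldots,m+12,m+13\} .\]
The elements of $J$ lie between 1 and 24, so they are distinct modulo $e$. The only pair of consecutive elements of $J$ greater than $m$ is $m+12,m+13$. Hence $J$ does not contain both 12 and 13, and so $\sum_{j \in J} x_j - x_{12} - x_{13}$ is not effective. Part~2 now follows from (\ref{esandwich}).

Finally, let $m \geq 12$. As $\calo(s_{13}) \in \calm_{12}$, lemma~\ref{lvanish} gives $\Ext^1(\calo(s_{13}),\calo(s_m)) = 0$. Since $N \subseteq V \otimes \calo(s_{13})$ and $\Ext^2$ vanishes, we also have $\Ext^1(N,\calo(s_m)) = 0$. So any map $N \lm \s^m N$ lifts to the middle term of the sequence obtained by applying $\s^m$ to (\ref{eright}).
\vspace{2mm}

\section{Computing the global dimension}  \label{sgldim}

In this section, we study the order
\[ \Gamma := \Ah(M \oplus N) ,\]
which is maximal by proposition~\ref{pmaximal}. The functors $P,Q$ now refer to $E = M \oplus N$. Let $\eps,\eta \in \Gamma$ be the projections onto $M$ and $N$, so that $\eps \Gamma \eps = \Lambda$.

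By lemma~\ref{lend}, the ring $\eta \Gamma \eta = \Ah(N)$ is the direct sum of its subalgebra $B$ and its positive degree part, and the latter equals $\eta \Gamma \eps \Gamma \eta$. Hence
\[ \Gamma/\Gamma \eps \Gamma = B .\]
It also follows that $\eta \Gamma \eps \Gamma \eta$ lies in the radical of $\eta \Gamma \eta$, so that $\eta \Gamma \eps$ and $\eps \Gamma \eta$ lie in $\rad \Gamma$. Consequently, every simple $\Gamma$-module is killed either by $\eps$ or by $\eta$. In the first case it is a $B$-module.

\begin{prop}  \label{presolutions}
The algebra $B$ has minimal projective resolutions
\begin{gather}
0 \lm P_2 \lm P_1 \lm \eta \Gamma \lm B \lm 0 , \label{eP} \\
0 \lm Q_2 \lm Q_1 \lm \Gamma \eta \lm B \lm 0  \label{eQ}
\end{gather}
as a right and as a left $\Gamma$-module, with $P_2 \neq 0$. They are complexes of $(B,\Gamma)$-bimodules and $(\Gamma,B)$-bimodules respectively, and
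\begin{enumerate}
\item each $P_i$ is a direct sum of bimodules $I \otimes_k P'$, with $P'$ a summand of $\eps\Gamma$;
\item each $Q_i$ is a direct sum of bimodules $Q' \otimes_k B$, with $Q'$ a summand of $\Gamma\eps$.
\end{enumerate}
\end{prop}
\textbf{Proof.} Applying $P$ to (\ref{eright}) gives an exact sequence of $(B,\Gamma)$-bimodules
\[ 0 \lm P_2 \lm P_1 \lm P(N) = \eta\Gamma \]
with $P_2 \neq 0$. Its terms have the stated form because each $V_j$ is a sum of copies of $I$.

The image of $P_1$ contains $\eta \Gamma \eps$ by lemma~\ref{lapprox}. Since $P_1 = P_1 \eps \Gamma$, this image is exactly $\eta \Gamma \eps \Gamma$. So it lies in the radical, and the cokernel is $B$. The map $P_2 \lm P_1$ is induced by maps from $\calm_{-1}$ to $\calm_0$, so it is radical too.

In the same way, applying $Q$ to (\ref{eleft}) gives (\ref{eQ}). As $Q$ is contravariant, the multiplicity spaces are now the $k$-duals of $V$ and the $V/V_j$. These are free right $B$-modules.
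\vspace{2mm}

\begin{cor}  \label{ctriangle}
We have $B \lt_{\Gamma} B = B$. For any bounded complex $X$ of right $\Gamma$-modules, there is a natural exact triangle
\begin{equation}  \label{etriangle}
X\eps \lt_{\Lambda} \eps \Gamma \lm X \lm X \lt_{\Gamma} B \lm .
\end{equation}
\end{cor}
\textbf{Proof.} The first statement follows from (\ref{eP}), since $P_i \otimes_{\Gamma} B = 0$.

For the second, it suffices to show that the multiplication map $\Gamma \eps \lt_{\Lambda} \eps \Gamma \lm \Gamma \eps \Gamma$ is a quasi-isomorphism. This is clear on the summand $\eps\Gamma\eps$ of $\Gamma\eps$. The other summand $\eta \Gamma \eps$ has the projective resolution $P_2\eps \lm P_1 \eps$ over $\Lambda$. Tensoring it with $\eps\Gamma$ gives back $P_2 \lm P_1$, which is a resolution of $\eta \Gamma \eps \Gamma$.
\vspace{2mm}

\noindent
\textbf{Proof of theorem~\ref{tuniversal}.} Let $Y$ be a non-zero right $B$-module and $T$ a simple left $\Gamma$-module. We have
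\[ Y \lt_{\Gamma} T \simeq Y \lt_B (B \lt_{\Gamma} T) ,\]
and we compute the complex of left $B$-modules $B \lt_{\Gamma} T$ using (\ref{eP}).

If $\eps T = 0$, this complex is $T$ itself, so $\Tor_i^{\Gamma}(Y,T) = \Tor_i^B(Y,T)$. In particular, $\pd_{\Gamma} Y$ is infinite whenever $\pd_B Y$ is.

If $\eta T = 0$, then minimality shows that the complex has zero differential. It is thus $I^a[1] \oplus I^b[2]$ for some $a,b \geq 0$, and so
\[ \Tor_i^{\Gamma}(Y,T) \simeq \Tor^B_{i-1}(Y,I)^a \oplus \Tor^B_{i-2}(Y,I)^b .\]
As $P_2 \neq 0$, we have $b>0$ for at least one such $T$. Suppose that $p := \pd_B Y$ is finite. Then all the groups $\Tor_i^{\Gamma}(Y,T)$ vanish for $i>p+2$. On the other hand, $\Tor^B_p(Y,I)$ is dual to $\Ext^p_B(Y,B)$, which is non-zero. Hence $\pd_{\Gamma} Y = p+2$, and part~1 is proved.

For part~2, it now suffices to show that $\pd_{\Gamma} X \leq 4$ for every simple right module $X$ with $X\eta = 0$. Consider the triangle (\ref{etriangle}). By theorem~\ref{tthree}, its first term is represented by a complex of projective $\Gamma$-modules in homological degrees $0,\ldots,3$. By (\ref{eQ}) and minimality, its third term is
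\[ (X \otimes_{\Gamma} Q_1)[1] \oplus (X \otimes_{\Gamma} Q_2)[2] \simeq B^{a'}[1] \oplus B^{b'}[2] \]
for some $a',b' \geq 0$. Since $\pd_{\Gamma} B = 2$, we get $\pd_{\Gamma} X \leq 4$ as required.

For part~3, consider the functor $- \lt_{\Gamma} B$ and its right adjoint, restriction of scalars. By (\ref{eP}) and (\ref{eQ}), both preserve bounded complexes and perfect complexes, so they descend to the singularity categories. The counit of the adjunction is an isomorphism by corollary~\ref{ctriangle}. The unit is the second map in (\ref{etriangle}), and its cone is perfect because $\Lambda$ has finite global dimension. The induced functors are therefore inverse equivalences.
\vspace{2mm}

\noindent
\textbf{Proof of theorem~\ref{tmain}.} The first assertion follows from proposition~\ref{pmaximal} and theorem~\ref{tthree}.

Now let $e \geq 24$. Given $d \geq 4$, take the path algebra of the linearly oriented quiver of type $A_{d-1}$, modulo the square of its radical. It has global dimension $d-2$, so theorem~\ref{tuniversal} yields a maximal order of global dimension $d$. The algebra $k[x]/(x^2)$ yields one of infinite global dimension.

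It remains to show that no maximal order $\Omega \subset M_n(D_e)$ has global dimension at most two. Suppose that one does, and let $W$ be a non-zero right $\Omega$-module which is reflexive over $R$. Then $u,v$ is a $W$-regular sequence of central elements in $\rad \Omega$, so
\[ \pd_{\Omega} W + 2 = \pd_{\Omega} W/(u,v)W \leq 2 .\]
Thus $W$ is projective.

Let $\Omega'$ be any maximal order in any $M_m(D_e)$. Choose a full $R$-lattice $W_0$ in the space of $m \times n$ matrices over $D_e$, and let $W$ be the reflexive hull of $\Omega' W_0 \Omega$. Then $\End_{\Omega} W$ is an order containing $\Omega'$, so it equals $\Omega'$. Since $W$ is projective, the Morita equivalence class of $\Omega'$ depends only on which of the finitely many indecomposable projective $\Omega$-modules occur in $W$. Hence $\gl \Omega'$ takes only finitely many values. This contradicts the examples above, and the theorem is proved.

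\vspace{1cm}
\noindent
\textbf{\large{References}}

\begin{itemize}
\item {[A86]} M. Artin, ``Maximal orders of global dimension and Krull dimension two'', Invent. Math. \textbf{84} (1986), p.195--222
\item {[AV]} M. Artin, M. Van den Bergh, ``Twisted homogeneous coordinate rings'', J. Algebra \textbf{133} (1990), p.249--271
\item {[AG1]} M. Auslander, O. Goldman, ``Maximal orders'', Trans. Amer. Math. Soc. \textbf{97} (1960), p.1--24
\item {[AG2]} M. Auslander, O. Goldman, ``The Brauer group of a commutative ring'', Trans. Amer. Math. Soc. \textbf{97} (1960), p.367--409
\item {[B]} S. Brenner, ``Endomorphism algebras of vector spaces with distinguished sets of subspaces'', J. Algebra \textbf{6} (1967), p.100--114
\item {[C05]} D. Chan, ``Noncommutative cyclic covers and maximal orders on surfaces'', Adv. Math. \textbf{198} (2005), p.654--683
\item {[C10]} D. Chan, ``McKay correspondence for canonical orders'', Trans. Amer. Math. Soc. \textbf{362} (2010), p.1765--1795
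\item {[Ch]} X.-W. Chen, ``Singular equivalences induced by homological epimorphisms'', Proc. Amer. Math. Soc. \textbf{142} (2014), p.2633--2640
\item {[CPS]} E. Cline, B. Parshall, L. Scott, ``Stratifying endomorphism algebras'', Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591
\item {[DIITWY]} H. Dao, O. Iyama, S. Iyengar, R. Takahashi, M. Wemyss, Y. Yoshino, ``Noncommutative resolutions using syzygies'', Bull. London Math. Soc. \textbf{51} (2019), p.43--48
\item {[GL]} W. Geigle, H. Lenzing, ``A class of weighted projective curves arising in representation theory of finite dimensional algebras'', Lecture Notes in Math. \textbf{1273}, Springer (1987), p.265--297
\item {[IW]} O. Iyama, M. Wemyss, ``Weighted projective lines and rational surface singularities'', \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019)
\item {[O]} OpenAI, ``An algebra of infinite little finitistic dimension'', preprint (2026), available at github.com/openai/math
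\item {[P]} H. Pinkham, ``Normal surface singularities with $\mathbb{C}^*$ action'', Math. Ann. \textbf{227} (1977), p.183--193
\item {[R69]} M. Ramras, ``Maximal orders over regular local rings of dimension two'', Trans. Amer. Math. Soc. \textbf{142} (1969), p.457--479
\item {[R73]} M. Ramras, ``Injective dimension of quaternion orders'', Proc. Amer. Math. Soc. \textbf{38} (1973), p.493--498
\item {[RV]} I. Reiten, M. Van den Bergh, ``Two-dimensional tame and maximal orders of finite representation type'', Mem. Amer. Math. Soc. \textbf{80} (1989), no.~408
\item {[W]} M. Wemyss, ``Reconstruction algebras of type $A$'', Trans. Amer. Math. Soc. \textbf{363} (2011), p.3101--3132
\end{itemize}

\end{document}
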